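\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Smoothness of the Free Boundary in the Inverse\\ First-Passage Problem for L\'evy Processes,\\ and Its Breakdown Below Order One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A barrier $b$ solves the inverse first-passage problem if a given process stays above it until time $t$ with a prescribed probability $p(t)$. For diffusions, Chen, Chadam and Saunders showed that $b$ is smooth when $p$ is smooth and $\dot p<0$. We find out what becomes of this theorem for L\'evy processes of order $\alpha\in(0,2]$. The barrier is always locally semiconcave. It is $C^\infty$ if $\alpha\geqslant1$. If $\alpha<1$, it is $C^\infty$ except at times when its velocity meets the drift of the process, and for each $\alpha<1$ an example shows that smoothness can be lost at such a time. The same regularity holds for the exercise boundary of the American put. This covers the normal inverse Gaussian, hyperbolic and Meixner models, and the CGMY models of every positive order.
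\end{abstract}

\section{Introduction}

\subsection{The First-Passage Problem and its Inverse}
Let $X$ be a real L\'evy process with an arbitrary initial law. A \emph{barrier} is an upper semi-continuous function $b:(0,\infty)\to[-\infty,\infty]$, and its first-passage time is $\tau=\inf\{t>0\;|\;X_t\leqslant b(t)\}$. There are two questions.
\begin{enumerate}
\item[{\bf 1.}] {\bf The Forward Problem:} find $p(t):=\PP(\tau>t)$ when $b$ is known.
\item[{\bf 2.}] {\bf The Inverse Problem:} find $b$ when $p$ is known.
\end{enumerate}
The inverse problem goes back to Shiryaev and is used to calibrate models of default. For diffusions, existence, uniqueness and continuity of $b$ were studied in \cite{CCCS1,CCCS2,EJ}. Chen, Chadam and Saunders \cite{CCS} then proved, by a hodograph transformation, that $b$ is smooth if $p$ is smooth and $\dot p<0$. They suggested turning next to other parabolic obstacle problems.

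For L\'evy processes, Klump and Savov \cite{KS} settled existence and uniqueness. For each process considered below, every law on $(0,\infty)$ is the law of some $\tau$, and the barrier is unique on $\{t>0\;|\;p(t)>0\}$. We know of no regularity result for these barriers.

The American put is in a similar state. Its exercise boundary is continuous in exponential L\'evy models (Lamberton and Mikou \cite{LM}). With a Gaussian part and finitely many jumps it is $C^1$, and it is $C^\infty$ if the jump law is also regular (Bayraktar and Xing \cite{BX}). For pure jump processes, the closest results we know concern symmetric kernels and smooth obstacles, in any dimension. Near regular points the free boundary is $C^{1,\gamma}$ in orders $\alpha\geqslant1$ \cite{BFR,FRS}, and $C^{2,\gamma}$ in orders $\alpha<1$ \cite{RT,Ku}.

\medskip
{\bf Our goal is to decide when these boundaries are infinitely differentiable.}

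\begin{definition}
A L\'evy process has {\bf order $2$} if it has a Gaussian part. It has {\bf order $\alpha\in(0,2)$} if it has none, and its L\'evy measure is $\nu(dz)=k(z)|z|^{-1-\alpha}dz$ on some set $0<|z|<z_0$, where $k$ is bounded and is bounded away from zero on at least one side of the origin. We further require:
\begin{itemize}
\item if $\alpha=1$, that $k$ is bounded away from zero on both sides and that $\int_{a<|z|<z_0}z\,\nu(dz)$ stays bounded as $a\searrow0$;
\item if $\alpha<1$, that $\nu$ charges $(-a,0)$ and $(0,a)$ for every $a>0$.
\end{itemize}
If $\alpha<1$, the process is $t\mapsto dt$ plus the sum of its jumps, and $d$ is its {\bf drift}.
\end{definition}
No smoothness of $k$ is assumed, and the large jumps are arbitrary. The normal inverse Gaussian, hyperbolic and Meixner processes have order $1$. The order of a CGMY process is its last parameter, when that lies in $(0,2)$.

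\subsection{The Free Boundary Problem}
Let $Y$ be a L\'evy process with $Y_0=0$ and generator $L$. For $0\leqslant t\leqslant T$, put
\begin{equation}\label{OS}
W(x,t)=\sup_{\zeta\leqslant t}\E\Big[\int_0^\zeta g(x+Y_s,t-s)\,ds+W_0(x+Y_t)\one_{\zeta=t}\Big],
\end{equation}
where $\zeta$ runs over stopping times. This is the solution of $\min\{W_t-LW-g,\,W\}=0$ with initial value $W_0$. Its free boundary is $b(t)=\sup\{x\;|\;W(x,t)=0\}$. We assume:
\begin{itemize}
\item[(D1)] $W_0$ is continuous, bounded and non-decreasing, and $W_0(-\infty)=0$.
\item[(D2)] $g$ and all its derivatives are bounded, and $g_x\geqslant0$. For some $c_0>0$, we have $g\leqslant-c_0$ when $x\leqslant-1/c_0$, and $g_x>0$ wherever $g\geqslant-c_0$.
\item[(D3)] $W_0(\infty)+\int_0^tg(\infty,s)\,ds>0$ for all $t\in[0,T]$.
\end{itemize}

\subsection{The Main Results}
We call $b$ \emph{semiconcave} if, locally, $b(t)-Ct^2$ is concave for some $C$. It then has one-sided derivatives $\dot b(t+)\leqslant\dot b(t-)$.

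\begin{theorem}[{\bf Regularity in the Inverse Problem}]\label{T1}
Let $X$ have order $\alpha$, and let $b$ solve the inverse problem for $p$. Suppose that $p$ is $C^\infty$ and $\dot p<0$ on an open interval $I\subset(0,\infty)$.
\begin{enumerate}
\item The barrier $b$ is finite and semiconcave on $I$.
\item If $\alpha\geqslant1$, then $b\in C^\infty(I)$.
\item If $\alpha<1$, then $b$ is $C^\infty$ near every $t\in I$ with $d\notin[\dot b(t+),\dot b(t-)]$.
\end{enumerate}
\end{theorem}
Nothing is assumed about the initial law, or about $p$ outside $I$.

\begin{theorem}[{\bf Breakdown Below Order One}]\label{T2}
For each $\alpha\in(0,1)$ there are a process of order $\alpha$ and a survival function $p\in C^\infty((0,\infty))$, with $\dot p<0$, whose barrier is not $C^\infty$.
\end{theorem}

\begin{theorem}[{\bf The American Put}]\label{T3}
Let the stock price be $e^{x+X_t}$, where $X_0=0$ and $X$ has order $\alpha$. Let the interest rate be $\mathsf r>0$ and the dividend yield $\mathsf q\geqslant0$, with $\E e^{X_t}=e^{(\mathsf r-\mathsf q)t}$. Let $e^{b(t)}$ be the critical price of the put at time $t$ before maturity. Then the conclusions of Theorem~\ref{T1} hold on $(0,\infty)$, with $-d$ in place of $d$. In particular, $b\in C^\infty((0,\infty))$ if $\alpha\geqslant1$, or if $\alpha<1$ and $d<0$.
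\end{theorem}

Theorems~\ref{T1} and~\ref{T3} are consequences of the following.

\begin{theorem}[{\bf Regularity in the Obstacle Problem}]\label{T4}
Let $Y$ have order $\alpha$, with drift $d$ if $\alpha<1$, and assume {\rm(D1)--(D3)}. Then the free boundary of \eqref{OS} satisfies the conclusions of Theorem~\ref{T1} on $(0,T)$, with $-d$ in place of $d$.
\end{theorem}

The hodograph method does not carry over, because $L$ is non-local. Moreover, for $\alpha=1$ the order of vanishing of $W$ depends on the speed of the boundary \cite{FRS}, and for $\alpha<1$ the boundary problem changes type when that speed crosses the drift.

We prove a priori estimates for a penalized problem instead. The free boundary condition itself gives a non-degeneracy estimate in every order, and semiconcavity follows. The velocity of the boundary then satisfies a non-local Riccati inequality, \eqref{Ric} below. This inequality is scale-critical, but it can be closed because semiconcavity bounds the total variation of the velocity. For $\alpha<1$ we also need a smoothing estimate that holds for arbitrary boundaries (Lemma~\ref{TV}) and estimates of transport type (Lemma~\ref{FV}).

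Several devices are borrowed. Penalization was applied to the inverse problem in \cite{CCCS1}, and the link with optimal stopping was found for Brownian motion in \cite{EJ}. The velocity is studied as a quotient of two derivatives in \cite{DeS,DSS}. Semiconvexity of the solution is a standard tool, as in \cite{CF}. We iterate difference quotients as in \cite{CC}, and \eqref{good} is a ``good unknown'' in the sense of Alinhac \cite{Al}.

Sections 2 and 3 contain estimates for the process and for linear equations. Section 4 treats the penalized problem, Section 5 proves Theorem~\ref{T4}, and Section 6 proves Theorems~\ref{T1}--\ref{T3}.

\section{Properties of the L\'evy Process}
By rescaling time we take $T=1$. If $\alpha<1$, we replace $Y_s$, $g(x,t)$, $b(t)$ by $Y_s-ds$, $g(x-dt,t)$, $b(t)+dt$. {\bf In Sections 2--5, therefore, $d=0$.} We write $P_r\phi(x)=\E\phi(x+Y_r)$ and $\delta_h\phi(x)=\phi(x+h)-\phi(x)$, and $\|\cdot\|$ is the supremum norm.

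We use the following support theorem \cite{Si}, \cite[Proposition 1.1]{AD}. If a L\'evy process $Y'$ has unbounded variation, or if its L\'evy measure charges $(-a,0)$ and $(0,a)$ for all $a>0$, then
\begin{equation}\label{tube}
\PP\Big(\sup_{s\leqslant r}|Y'_s-\ell s|<a\Big)>0\qquad\forall\,\ell\in\R,\ a>0,\ r>0.
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item For $r\leqslant2$ and $a\leqslant1$, the law of $Y_r$ has a smooth density $q_r$, and
\[\|\partial_r^i\partial_x^jq_r\|_{L^1}\leqslant C_{ij}r^{-i-j/\alpha},\qquad \PP\Big(\sup_{s\leqslant r}|Y_s|>a\Big)\leqslant Cra^{-\alpha}.\]
\item For $\delta>0$ and compact $K\subset(0,\infty)$ there is $c>0$ such that
\[\E\big[\phi(x+Y_\delta);\ x+Y_s>0\ \forall s\leqslant\delta\big]\geqslant c\int_K\phi\qquad\forall\,x\in K,\ \phi\geqslant0.\]
\end{enumerate}
\end{lemma}
\begin{proof}
1. Truncating the compensator at $|z|=a$ gives
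$\|L\phi\|\leqslant Ca^{-\alpha}(\|\phi\|+a\|\phi'\|+a^2\|\phi''\|)$, and the same holds in $L^1$. Dynkin's formula yields the maximal inequality. For small $r$, the variable $Y_r$ has an independent summand which is either Gaussian or has L\'evy measure $cr|z|^{-1-\alpha}dz$ on one side of $|z|<r^{1/\alpha}$. Up to translation, this summand is $r^{1/\alpha}$ times a fixed variable with a Schwartz density. This bounds the $x$-derivatives. The equation $\partial_rq_r=L^*q_r$, the choice $a=r^{1/\alpha}$ and the semigroup property give the rest.

2. Let $a=\min K$. Write $Y=Y'+Y''$ with independent summands, where $Y'$ satisfies \eqref{tube} and $Y''$ is a Brownian motion or a compound Poisson process with small uniformly distributed jumps. On $\{\sup_{s\leqslant\delta}|Y''_s|<a/4\}$, the law of $Y''_\delta$ dominates a multiple of Lebesgue measure on some interval $J\subset(-a/4,a/4)$. So the density of the killed process at $z\in K$ is at least $c\,\PP(x+Y'_\delta\in z-J,\ x+Y'>a/4\text{ on }[0,\delta])$. This is bounded below by \eqref{tube} and compactness.
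\end{proof}

\begin{lemma}\label{fluct}
Let $\alpha\geqslant1$ and $M>0$. There are $c,C,\kappa>0$ such that the following hold for $r\leqslant1$.
\begin{enumerate}
\item For either sign, $\PP(\pm Y_s\geqslant Ms+r^{1/\alpha}\ \forall s\in[r,2r])\geqslant c$.
\item If $0\leqslant\phi\leqslant U$ and $U$ is non-decreasing, then $|(P_r\phi)'|\leqslant Cr^{-1}P_rU+C\|U\|$.
\item If $|\ell|\leqslant M$ and $\mathbf e$ is an independent standard exponential time, then
\[cr^{1-\kappa}\leqslant\PP(Y_s+\ell s\geqslant-r^{1/\alpha}\ \forall s\leqslant\mathbf e)\leqslant Cr^\kappa.\]
\end{enumerate}
\end{lemma}
\begin{proof}
1. The processes $r^{-1/\alpha}Y_{r\,\cdot}$ have bounded characteristics and form a tight family. Every limit is a L\'evy process of unbounded variation. Apply \eqref{tube} to the limits, with $|\ell|$ large.

2. Take $\|U\|=1$. Suppose first that $\alpha>1$. The Landau--Kolmogorov inequality $\|f'\|\leqslant C_j\|f\|^{1-1/j}\|f^{(j)}\|^{1/j}$ on the half-line $(-\infty,x]$, followed by Young's inequality, gives
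\[|(P_r\phi)'|\leqslant Cr^{-1/\alpha}(P_rU)^{1-1/j}\leqslant Cr^{-1}P_rU+Cr^{j-1-j/\alpha}.\]
Choose $j\geqslant\alpha/(\alpha-1)$.

If $\alpha=1$, then $Y$ has an independent summand with L\'evy measure $cz^{-2}\one_{|z|<z_0}dz$. Let $q^0_r$ be its density. Restoring the large jumps gives a Cauchy density $\hat q_r=e^{-\Lambda r}q_r^0+(1-e^{-\Lambda r})q_r^0*m_r$, where $m_r$ is a probability measure. Since $|\hat q_r'|\leqslant C\hat q_r/r$ and $\|(q^0_r)'\|_{L^1}\leqslant C/r$, we get $|(q^0_r)'|\leqslant Cq^0_r/r+f_r$ with $\|f_r\|_{L^1}\leqslant C$. Convolve with the law of the other summand.

3. Put $\tilde Y_s=Y_s+\ell s$, $\underline Y=\inf_{s\leqslant\mathbf e}\tilde Y_s$ and $y=r^{1/\alpha}$. The Wiener--Hopf formula \cite[Chapter VI]{Be} reads
\[-\log\E e^{\underline Y/y}=\int_0^\infty\frac{e^{-s}}s\,\E\big[1-e^{\tilde Y_s/y};\ \tilde Y_s<0\big]\,ds.\]
For $r\leqslant s\leqslant1$ the expectation lies in $[\kappa,1-\kappa]$, by part 1. For $s<r$ it is at most $C(s/r)^{1/3}$, by Lemma~\ref{basic}. Hence $cr^{1-\kappa}\leqslant\E e^{\underline Y/y}\leqslant Cr^\kappa$. By the strong Markov property, $y\mapsto\PP(\underline Y\geqslant-y)$ is subadditive, so it is comparable to $\E e^{\underline Y/y}$.
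\end{proof}

\section{Estimates for Linear Equations}
Equations are meant in the sense of distributions. For bounded functions this is equivalent to Duhamel's formula. Given a bounded $V\geqslant0$, let $\cL=\partial_t-L+V$ and
\[S(t,s)\phi(x)=\E\Big[\phi(x+Y_{t-s})\exp\Big(-\int_0^{t-s}V(x+Y_r,t-r)\,dr\Big)\Big].\]
If $R$ vanishes at early times, $\cL^{-1}R$ denotes the bounded solution of $\cL\phi=R$ that does so too. For bounded $R$ it equals $\int S(t,s)R(s)\,ds$. In particular, $\|\cL^{-1}(V\phi)\|\leqslant\|\phi\|$.

Put $D=\partial_x$ if $\alpha\geqslant1$ and $D=L$ if $\alpha<1$. For $0\leqslant\ve<1$, let
\[[F,G,H]_\ve=\|F\|+\sup_t\|G(t)\|_{C^\ve(\R)}+\|H\|_{C^\ve},\]
where the last norm is taken in $(x,t)$ and $C^0$ is the supremum norm.

\begin{lemma}[{\bf H\"older Estimates}]\label{Hol}
Let $R=F+DG+\partial_tH$, where $F,G,H$ vanish at early times and $[F,G,H]_\ve\leqslant1$ for some $\ve>0$. The following hold with $C$ and $\ve'>0$ independent of $V$ and $\lambda$.
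\begin{enumerate}
\item If $V=0$, then $\|\cL^{-1}R\|_{C^{\ve'}}\leqslant C$.
\item For every $V$, $\|\cL^{-1}R\|\leqslant C$.
\item If $\alpha\geqslant1$ and $V=\lambda\one_{x<B(t)}$ with $|\dot B|\leqslant M$, then $\|\cL^{-1}R\|_{C^{\ve'}}\leqslant C(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take a smooth dyadic partition of unity $\{\omega_j\}$, with $\omega_j$ supported where $r\approx2^{-j}$. The solution is $\Psi=\sum\Psi_j$, where
\[\Psi_j(t)=\int\omega_jP_r(F+DG)(t-r)\,dr+\int\partial_r(\omega_jP_r)\big(H(t-r)-H(t)\big)\,dr.\]
We have $\|DP_rG\|\leqslant C\min\{r^{-1}\|G\|,\|G\|_{C^{0,1}}\}$. By interpolation, $\|DP_rG\|\leqslant Cr^{\ve-1}\|G\|_{C^\ve}$. Hence $\|\Psi_j\|\leqslant C2^{-j\ve}$. Moving derivatives onto the kernel bounds the Lipschitz norm of $\Psi_j$ by a fixed power of $2^j$. Interpolate and sum.

2. The solution is $\Psi-\cL^{-1}(V\Psi)$.

3. Extend $B$ to all earlier times as a Lipschitz function. Then $\cL^{-1}(V\Psi)(x,t)=\E\Psi(x+Y_\zeta,t-\zeta)$. Here $\zeta$ is the first point $r$ of an independent Poisson process of rate $\lambda$ at which $x+Y_r<B(t-r)$.

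Take two starting points at a small distance $h$, and use the same $Y$ and the same Poisson process for both. The heights of the two paths above their boundaries differ by at most $(M+1)h$. We claim that, for some $\ve_1>0$ and outside an event of probability $Ch^{\ve_1}$, either both killing times exceed $1$ or $|\zeta-\zeta'|\leqslant Ch^{\ve_1}$. The strong Markov property and Lemma~\ref{basic} then control $|Y_\zeta-Y_{\zeta'}|$ in the same way, and the H\"older continuity of $\Psi$ finishes the proof.

If $\lambda\leqslant h^{-1/2}$, then $\PP(\zeta\ne\zeta',\ \zeta\wedge\zeta'\leqslant1)\leqslant\lambda\int_0^1\min\{1,Ch/r\}\,dr\leqslant Ch^{1/4}$.

If $\lambda>h^{-1/2}$, let $y=h^{1/16}$, and let $\tilde Y_s$ be $Ms$ plus the increment of $Y$ after $\zeta\wedge\zeta'$. By Lemma~\ref{fluct}(3), $\tilde Y$ falls below $-3y$ within time $y^{\kappa/2}$, except with probability $Cy^{\kappa/2}$. It then stays below $-2y$ for a time $h^{1/4}$, except with probability $Ch^{1/8}$. During that time the surviving path is below its boundary, and a Poisson point arrives except with probability $\exp(-h^{-1/4})$.
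\end{proof}

For the rest of this section, $V=\lambda\one_{x<B(t)}$. The next lemma needs no regularity of $B$.

\begin{lemma}[{\bf Smoothing Property}]\label{TV}
For bounded Lipschitz $G$, we have $\|S(t,s)G'\|\leqslant C(t-s)^{-1/\alpha}\|G\|$, with $C$ independent of $B$ and $\lambda$.
\end{lemma}
\begin{proof}
Fix $x$, $t$ and $h>0$. Let $\mu_r\leqslant q_r(\cdot-x)$ be the density of the measure $S(t,t-r)(x,\cdot)$. Put $\eta_r=h^{-1}(\mu_r(\cdot-h)-\mu_r)$ and $\omega(r)=\|\eta_r\|_{L^1}\leqslant2/h$. It suffices to bound $Q=\sup_rr^{1/\alpha}\omega(r)$ independently of $h$.

For $r<r'$, write $S=S(t-r,t-r')$. The exponential weight in $S$ increases with the starting point. Hence $|\delta_hS\psi-S\delta_h\psi|\leqslant\|\psi\|\,\delta_hS1$, and $\int\delta_hS1\,dx\leqslant h$. By duality,
\begin{equation}\label{tv1}
\|\eta_{r'}-\eta_rS\|_{L^1}\leqslant\|\mu_r\|\leqslant Cr^{-1/\alpha}.
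\end{equation}
Let $\varphi$ be a standard mollifier of width $\theta r^{1/\alpha}$. By Duhamel's formula, $\eta_rS$ is the free evolution of $\eta_r$ minus the free evolution of the killed mass. The latter has total variation at most $\omega(r)$. Therefore
\[\frac1r\int_r^{2r}\|\eta_rS-\varphi*(\eta_rS)\|_{L^1}dr'\leqslant\frac{2\omega(r)}r\int_0^r\|q_s-\varphi*q_s\|_{L^1}ds\leqslant\epsilon(\theta)\,\omega(r),\]
where $\epsilon(\theta)\to0$ as $\theta\to0$. Choose $r'\in[r,2r]$ at which the integrand on the left is at most its mean. Since $\|\varphi*\eta_{r'}\|_{L^1}\leqslant\|\varphi'\|_{L^1}$, \eqref{tv1} gives $\omega(r')\leqslant\epsilon(\theta)\omega(r)+C_\theta r^{-1/\alpha}$. Applied on $[r',2r]$, it also gives $\omega(2r)\leqslant\omega(r')+Cr^{-1/\alpha}$. Thus $Q\leqslant2^{1/\alpha}\epsilon(\theta)Q+C_\theta$. Take $\theta$ small.
\end{proof}

For $\alpha<1$ we shall split off the small jumps:
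\begin{equation}\label{split}
L\psi=\vartheta*\psi'+L''\psi,\qquad\|L''\psi\|\leqslant C\|\psi\|.
\end{equation}
Here $\|\vartheta\|_{L^1}=\int_{|z|\leqslant a}|z|\,\nu(dz)$ can be made as small as we like.

Given $t$ and $\rho$, let $\chi$ be a smooth function of time, equal to $0$ before $t-2\rho$ and to $1$ after $t-\rho$, with $|\chi^{(j)}|\leqslant C_j\rho^{-j}$. Put $\beta=3+1/\alpha$.

\begin{lemma}[{\bf Localization in Time}]\label{loc}
Let $\Psi$ be bounded and continuous, with $\cL\Psi=R$. Here $R$ is a bounded function or, if $\alpha\geqslant1$, a source as in Lemma~\ref{Hol}. Suppose that $\Psi=F+\partial_xG+\partial_tH$ with $[F,G,H]_\ve\leqslant1$, where $\ve>0$ if $\alpha\geqslant1$ and $\ve=0$ if $\alpha<1$. Then
\[|\Psi(t)-\cL^{-1}[\chi R](t)|\leqslant C\rho^{1-\beta}\,S(t,t-\rho/2)1.\]
\end{lemma}
\begin{proof}
The difference is $\cL^{-1}[\chi'\Psi](t)$, so it suffices to bound $\cL^{-1}[\chi'\Psi]$ at time $t-\rho/2$. We have $\chi'\Psi=\tilde F+\partial_x\tilde G+\partial_t\tilde H$, where the three functions are supported in $[t-2\rho,t-\rho]$ and $[\tilde F,\tilde G,\tilde H]_\ve\leqslant C\rho^{-2}$. If $\alpha\geqslant1$, use Lemma~\ref{Hol}(2).

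If $\alpha<1$, we may mollify $\tilde F,\tilde G,\tilde H$. Write
\[\partial_t\tilde H=\cL\tilde H+\partial_x(\vartheta*\tilde H)+L''\tilde H-V\tilde H.\]
The first term contributes $\tilde H(t-\rho/2)=0$. The last two contribute at most $C\|\tilde H\|$. The $x$-derivatives are handled by Lemma~\ref{TV}.
\end{proof}

\section{The Penalized Problem and Its Free Boundary Condition}

\subsection{The Approximation}
\begin{lemma}\label{comp}
Let $\tilde W$ be bounded and continuous on $\R\times[0,1]$, with $(\partial_t-L)\tilde W=g+\mu$ for a bounded $\mu\geqslant0$.
\begin{enumerate}
\item If $\tilde W(\cdot,0)\geqslant W_0$ and $\tilde W\geqslant-\eta$, where $\eta\geqslant0$, then $W\leqslant\tilde W+\eta$.
\item If $\tilde W(\cdot,0)=W_0$ and $\mu=0$ on $\{\tilde W>0\}$, then $\tilde W\leqslant W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The process $\tilde W(x+Y_s,t-s)+\int_0^s(g+\mu)(x+Y_r,t-r)\,dr$ is a martingale. For part 1, stop it at an arbitrary $\zeta$. For part 2, stop it on entering $\{\tilde W\leqslant0\}$, or at time $t$.
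\end{proof}

Let $\gamma_R(x)=\gamma_1(x/R)$, where $\gamma_1$ is smooth and increases from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Then $\|L\gamma_R\|\to0$ as $R\to\infty$. If $W_0\leqslant\eta$ on $(-\infty,-R]$, Lemma~\ref{comp}(1) applies to
\[\big(\|W_0\|+(c_0+\|g^+\|)t\big)\,\gamma_R(x+3R)+(\eta-c_0t/2)^+,\]
provided that $R$ is large in terms of $c_0$, $\|W_0\|$ and $\|g^+\|$. Hence
\begin{equation}\label{low}
W(x,t)=0\qquad\text{for }x\leqslant-2R,\ t\geqslant2\eta/c_0.
\end{equation}

For $\lambda\geqslant1$, let $w=w^\lambda$ solve
\[w_t-Lw=g+\lambda w^-,\qquad w(\cdot,0)=W_0.\]
Write this as $(\partial_t-L+\lambda)w=g+\lambda w^+$. Picard iteration gives a bounded continuous solution that is non-decreasing in $x$ and satisfies $w\geqslant-\|g\|/\lambda$. By Lemma~\ref{comp},
\begin{equation}\label{conv}
w\leqslant W\leqslant w+\|g\|/\lambda.
\end{equation}
{\bf Until the end of Section 5, bounds are understood to hold on compact time intervals in $(0,1)$, uniformly for large $\lambda$,} unless we say that $\lambda$ is fixed.

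\begin{lemma}\label{C1}
The function $w$ is $C^1$ for $0<t<1$. The derivatives $u=w_x$ and $Z=w_t$ are bounded, and they are H\"older continuous for fixed $\lambda$. Moreover, $u>0$, and $w(\cdot,t)$ has exactly one zero $B(t)$. The function $B$ is $C^1$ and bounded, and $B\to b$ pointwise as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
For $h>0$ we have $\delta_h(w^-)\leqslant0$, so $0\leqslant\delta_hw\leqslant P_t\delta_hW_0+Ch\leqslant Ch$.

The source $g+\lambda w^-$ is bounded by $2\|g\|$. So Lemma~\ref{Hol}(1), applied to $\chi w$, bounds $w$ in a H\"older space. A difference quotient $\psi$ of $w$ in time solves $(\partial_t-L+V_h)\psi=O(1)$ with $0\leqslant V_h\leqslant\lambda$. It is also the time derivative of an average of $w$. Lemma~\ref{Hol}(2), applied to $\chi\psi$, therefore bounds $\psi$. For fixed $\lambda$, Lemma~\ref{Hol}(1) now bounds both difference quotients in a H\"older space.

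By \eqref{low} and \eqref{conv}, $w\leqslant0$ for $x\leqslant-R_0$. By (D3) and $w\geqslant P_tW_0+\int_0^tP_{t-s}g(s)\,ds$, we have $w>0$ for $x\geqslant R_0$. Since $u(t)\geqslant e^{-\lambda(t-s)}P_{t-s}u(s)$, \eqref{tube} gives $u>0$. The rest follows from the implicit function theorem and \eqref{conv}.
\end{proof}

From now on $V=\lambda\one_{x<B(t)}$, $v=\dot B$ and $\phi=(u,Z)$. Then
\begin{equation}\label{eqs}
\cL w=g,\qquad\cL u=g_x,\qquad\cL Z=g_t,\qquad v(t)=-\frac{Z(B(t),t)}{u(B(t),t)}.
\end{equation}
We also use the moving coordinate $y=x-B(t)$, in which
\[\cL=\partial_t-v\partial_y-L+\lambda\one_{y<0},\qquad\cL(\partial_t\psi)=\partial_t(\cL\psi)+\dot v\,\partial_y\psi.\]
We write $w_k,u_k,Z_k,\phi_k$ for the $k$-th time derivatives at fixed $y$. Thus $w_1=Z+vu$. A time derivative at fixed $y$ is $\partial_t+\partial_x(v\,\cdot)$ in the original variables. So, once $v$ is bounded, Lemmas~\ref{Hol} and~\ref{loc} can be used with such derivatives. (In Lemma~\ref{Hol} we need this only for $\alpha\geqslant1$.)

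\begin{lemma}\label{qual}
Fix $\lambda$. If $\alpha<1$, restrict to a time interval on which $v\neq0$. Then $v$ is $C^\infty$, and every $\phi_k$ exists and is bounded and H\"older continuous, locally in time.
\end{lemma}
\begin{proof}
If $\alpha\geqslant1$, put $\gamma=v$, so that $\partial_t\phi-\gamma D\phi-L\phi=F-V\phi$ with $F=(g_x,g_t)$. If $\alpha<1$, take $s=\pm B(t)$ as an increasing time variable and put $\gamma=1/|v|$. Then $\partial_s\phi\mp\partial_y\phi-\gamma D\phi=\gamma(F-V\phi)$, and it suffices to prove smoothness in $s$.

In both cases, Lemma~\ref{Hol}(1) applies to the operator on the left after a bi-Lipschitz change of variables. By \eqref{eqs}, $\gamma$ is a smooth function of $\phi|_{y=0}$. Also, $F$ is a smooth function of $y$, of time, and of a primitive of $\gamma$.

Suppose that the time derivatives $\phi_j$, $j\leqslant k$, are in $C^\ve$; this holds for $k=0$. Differentiate the equation $k$ times and take an increment $\Delta_h$ in time. Then $\Delta_h\phi_k$ solves the same equation with a source $\tilde F+DG$, where $[\tilde F,G,0]_\ve\leqslant C_\lambda(\|\Delta_h\phi_k\|+|h|)$. On a slightly smaller interval, therefore,
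\[\|\Delta_h\phi_k\|_{C^{\ve'}}\leqslant C_\lambda(\|\Delta_h\phi_k\|+|h|).\]
Each use of this estimate raises the H\"older exponent of $\phi_k$ in time by $\ve'$, as in \cite[Lemma 5.6]{CC}. After finitely many uses, $\phi_k$ is Lipschitz in time. One more use gives $\phi_{k+1}\in C^{\ve'}$.
\end{proof}

\subsection{The Free Boundary Condition}
For a function $\psi$ and for $s<t$, define
\[\Gamma_t\psi=\frac{\psi(B(t),t)}{u(B(t),t)},\qquad n_{t,s}=\frac{S(t,s)(B(t),\cdot)}{u(B(t),t)},\qquad N_{t,s}=\la n_{t,s},1\ra.\]
The mass $N_{t,s}$ increases with $s$. Duhamel's formula becomes
\begin{equation}\label{Duh}
\Gamma_t\psi=\la n_{t,s},\psi(s)\ra+\int_s^t\la n_{t,r},\cL\psi(r)\ra\,dr.
\end{equation}
The free boundary condition is $\Gamma_tw=0$. We also have $\Gamma_tu=1$ and $\Gamma_tZ=-v(t)$.

\begin{lemma}[{\bf Non-Degeneracy}]\label{nd}
We have $\int_s^tN_{t,r}\,dr\leqslant C$, $N_{t,s}\leqslant C/(t-s)$ and $|v|\leqslant C$.
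\end{lemma}
\begin{proof}
Fix $s$ to the left of the interval under study, and put $\mathcal M=\int_s^tN_{t,r}\,dr$. Then $N_{t,s}\leqslant\mathcal M/(t-s)$.

We first show that, for all $\eta,R>0$,
\begin{equation}\label{pos}
u(x,s)\geqslant c(\eta,R)>0\qquad\text{if }w(x,s)\geqslant\eta\text{ and }x\leqslant2R.
\end{equation}
Let $x_0<x_1<x_2$ be the points where $w(\cdot,s)$ equals $\eta/4$, $\eta/2$ and $\eta$. The Lipschitz bounds on $w$ give $x_1-x_0\geqslant c\eta$. They also give a $\delta=\delta(\eta)$ such that $w>0$ on $[x_0,\infty)\times[s-\delta,s]$ and $\int_{x_1}^{x_2}u(\cdot,s-\delta)\geqslant\eta/4$. Since $g_x\geqslant0$, Lemma~\ref{basic}(2) yields \eqref{pos}.

Take $R$ large, and in particular larger than $\sup|B|$. By \eqref{pos} and (D2), there is $A=A(\eta,R)$ such that
\[Au(s)-w(s)\geqslant-\eta-C_0\gamma_R,\qquad Ag_x-g\geqslant c_0-C_0\gamma_R,\]
where $C_0$ does not depend on $\eta$ or $R$. Formula \eqref{Duh} for $\gamma_R$ gives $\la n_{t,r},\gamma_R\ra\leqslant\|L\gamma_R\|\mathcal M$ for $s\leqslant r<t$. Formula \eqref{Duh} for $Au-w$ then gives
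\[A\geqslant\Big(c_0-\frac\eta{t-s}-2C_0\|L\gamma_R\|\Big)\mathcal M.\]
Choosing $R$ large and $\eta$ small bounds $\mathcal M$. The second assertion follows by monotonicity, and the third from \eqref{Duh} for $Z$.
\end{proof}

If $\alpha\geqslant1$, Lemma~\ref{Hol}(3) applied to $\chi\phi$ now bounds $\phi$ in some $C^\ve$.

\begin{lemma}[{\bf Semiconcavity}]\label{sc}
Locally, $B(t)-Ct^2$ is concave. Also, $\delta_hu\geqslant-Ch$ for $h>0$.
\end{lemma}
\begin{proof}
For a bounded vector $e\in\R^2$, put $\Psi_h=h^{-2}(w(\cdot+he)+w(\cdot-he)-2w)$ in the variables $(x,t)$. Convexity of $w\mapsto w^-$ gives $\cL\Psi_h\geqslant-C$. Moreover, $\Psi_h$ is the derivative along $e$ of an average of translates of $\partial_ew$. Lemma~\ref{loc} with a fixed $\rho$, together with Lemma~\ref{nd}, gives $\Psi_h\geqslant-C$ and $\Gamma_t\Psi_h\geqslant-C$. The choice $e=(1,0)$ proves the second assertion.

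Suppose that a smooth function $\varphi$ touches $B$ from below at $t$, and take $e=(v(t),1)$. Since $w(\varphi(t\pm h),t\pm h)\leqslant0$ and $w\in C^1$, we have $\limsup_{h\to0}\Gamma_t\Psi_h\leqslant-\ddot\varphi(t)$. So $\ddot\varphi(t)\leqslant C$, which proves the first assertion.
\end{proof}

\section{Proof of Theorem \ref{T4}}
Lemmas~\ref{C1} and~\ref{sc} show that $b$ is finite and semiconcave. For smoothness, it suffices to bound every derivative of $v$ uniformly in $\lambda$.

If $\alpha<1$, fix $t_*$ with $0\notin[\dot b(t_*+),\dot b(t_*-)]$. The functions $B$ are uniformly semiconcave and converge to $b$. So, on a neighbourhood of $t_*$ and for large $\lambda$, either $v\geqslant c>0$ or $v\leqslant-c<0$. We work on that neighbourhood. In all cases Lemma~\ref{qual} applies. Since $\dot v\leqslant C$ and $v$ is bounded,
\begin{equation}\label{BV}
\int_J|\dot v|\leqslant\operatorname{osc}_Jv+C|J|\leqslant C\qquad\text{for each interval }J.
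\end{equation}

\subsection{The Riccati Inequality}
Fix $t$, let $a=v(t)$, and denote the running time by $s$. Put $\Psi=Z_1+(2a-v)u_1$. Differentiating $Z+vu=0$ on $y=0$ gives $\Gamma_t\Psi=-\dot v(t)$. From $u_1=\partial_y(Z+vu)$ we obtain
\[\cL\Psi=-2(v-a)\dot v\,u_y+O(1),\qquad\Psi=\partial_s(Z+au)-\partial_y[(v-a)(Z+vu)].\]
If $\alpha<1$, then $u_y$ is a bounded function for fixed $\lambda$, by Lemma~\ref{FV}(2) below. Lemmas~\ref{loc} and~\ref{nd} therefore give
\begin{equation}\label{sec}
|\dot v(t)|\leqslant2\big|\Gamma_t\cL^{-1}[\chi\,(v-v(t))\,\dot v\,u_y]\big|+C\rho^{-\beta}.
\end{equation}
When $\alpha\geqslant1$ or $v<0$, we shall deduce from this, with $\rho$ fixed, that
\begin{equation}\label{Ric}
|\dot v(t)|\leqslant M+M\int_{t-2\rho}^t\frac{|v(t)-v(s)|}{t-s}\,|\dot v(s)|\,ds.
\end{equation}

\begin{lemma}\label{R}
If \eqref{BV} and \eqref{Ric} hold, then $\dot v$ is bounded.
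\end{lemma}
\begin{proof}
Enlarge $M$ so that $\int|\dot v|\leqslant M$, and let $\eta=1/(4M)$. Suppose that $\int_{t_1}^{t_2}|\dot v|\leqslant\eta$. Let $Q$ be the maximum of $(t-t_1)|\dot v(t)|$ on $[t_1,t_2]$, attained at $t$. On the right half of $[t_1,t]$ we have $|\dot v|\leqslant2Q/(t-t_1)$. Splitting the integral in \eqref{Ric} at the midpoint gives $Q\leqslant M+Q/2+2M^3$. Thus, with $C_1=2M+4M^3$,
\begin{equation}\label{small}
|\dot v(t)|\leqslant\frac{C_1}{t-t_1}\qquad\text{whenever }\int_{t_1}^t|\dot v|\leqslant\eta.
\end{equation}
Choose $\theta\in(0,1)$ with $C_1\theta/(1-\theta)\leqslant\eta/4$, and fix a small $\ell>0$. Given $t$, consider the intervals $[t-\ell\theta^j,t-\ell\theta^{j+1}]$ for $0\leqslant j\leqslant4M/\eta$. On one of them, say $[t_1,t_2]$, the variation of $v$ is at most $\eta/4$.

As long as the variation since $t_1$ is at most $\eta$, \eqref{small} bounds the variation gained between $t_2$ and $t$ by $C_1(t-t_2)/(t_2-t_1)\leqslant\eta/4$. So the level $\eta$ is not reached. Hence $|\dot v(t)|\leqslant C_1\ell^{-1}\theta^{-4M/\eta}$.
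\end{proof}

\subsection{The Case $\alpha\geqslant1$}
\begin{lemma}\label{IV}
If $\alpha\geqslant1$, then
\[N_{t,s}\leqslant C(t-s)^{\kappa-1},\qquad\limsup_{h\searrow0}|\la n_{t,s},h^{-1}\delta_hu(s)\ra|\leqslant\frac C{t-s}.\]
\end{lemma}
\begin{proof}
Let $M$ bound $|v|$. For $r<r'$, put $A_{r,r'}=\{Y_s\geqslant Ms\ \forall s\in[r,r']\}$. On this event, the path started at $B(t)$ is not killed during $[r,r']$. Both $A_{r,r'}$ and the exponential weight in $S$ are increasing functionals of $Y$.

Increasing functions of independent variables are positively correlated (Harris \cite{Ha}). Apply this to the increments of $Y$ on a grid, and refine the grid. For every bounded non-decreasing $U\geqslant0$, we get
\begin{equation}\label{Har}
\la n_{t,t-r'},U\ra\geqslant\PP(A_{r,r'})\,\la n_{t,t-r},P_{r'-r}U\ra.
\end{equation}
By Lemma~\ref{fluct}(1), $\PP(A_{r,r'})\geqslant c\,\PP(Y_s-Ms\geqslant-r^{1/\alpha}\ \forall s\leqslant r'-r)$. The last probability decreases in $r'$. So, by Lemma~\ref{fluct}(3), its integral over $r'\in[r,r+r_0]$ is at least $cr^{1-\kappa}$, for any fixed $r_0>0$. Take $U=1$ in \eqref{Har} and integrate. Lemma~\ref{nd} gives the first estimate.

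For the second, let $r=(t-s)/2$. Since $h^{-1}\delta_hu+C\geqslant0$, we may drop the killing on $[s,s+r]$:
\[-CN_{t,s}\leqslant\la n_{t,s},h^{-1}\delta_hu(s)\ra\leqslant\la n_{t,t-r},h^{-1}\delta_hP_ru(s)\ra+CN_{t,t-r}.\]
Fix an earlier time $s_0$, and put $U=CS(s,s_0)1+C\int_{s_0}^sS(s,s')1\,ds'$. This function is bounded and non-decreasing, it dominates $u(s)$, and $\la n_{t,s},U\ra\leqslant C$ by Lemma~\ref{nd}. By Lemma~\ref{fluct} and \eqref{Har} with $r'=2r$,
\[\la n_{t,t-r},(P_ru(s))'\ra\leqslant\frac Cr\la n_{t,t-r},P_rU\ra+\frac Cr\leqslant\frac Cr\la n_{t,s},U\ra+\frac Cr\leqslant\frac Cr.\qedhere\]
\end{proof}

In \eqref{sec}, approximate $u_y$ by $h^{-1}\delta_hu$. This is the derivative of an average of $u$, and the average converges to $u$ in a H\"older norm. Lemma~\ref{Hol} justifies the limit $h\to0$, and Lemma~\ref{TV} supplies the domination needed for Fatou's lemma. Lemma~\ref{IV} then gives \eqref{Ric}. Hence $\dot v$ is bounded.

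\subsection{The Case $\alpha<1$}
Here $c\leqslant|v|\leqslant M$. A \emph{majorant} is a time-independent function $m=m^\lambda(y)\geqslant0$ that is bounded, uniformly in $\lambda$, in $L^\infty$ if $v<0$ and in $L^\infty+L^1$ if $v>0$.

\begin{lemma}[{\bf Transport Estimates}]\label{FV}
\begin{enumerate}
\item If $0\leqslant m\in L^1$, then $\int_s^tS(t,r)m\,dr\leqslant C\|m\|_{L^1}$.
\item Let $\psi$ be bounded and let $|\cL\psi|$ have a majorant. Suppose that $\partial_t\psi$ (at fixed $y$) and $\cL\psi$ are bounded for fixed $\lambda$. Then so is $\psi_y$, and $|\psi_y(\cdot,t)|\leqslant C\|\partial_t\psi(t)\|+m$ for some majorant $m$.
\item If $v<0$, then $u_y$ is bounded.
\item If $v>0$, then $u|_{y=0}\geqslant c$, $N_{t,s}\leqslant C$, and the functions $v$ are equicontinuous.
\end{enumerate}
\end{lemma}
\begin{proof}
Use \eqref{split}, with $\|\vartheta\|_{L^1}$ small in terms of $c$ and $M$.

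1. We may assume that $m$ is bounded and continuous. Let $\varphi(-\infty)=0$ and $\varphi'=\sum_{j\geqslant0}c^{-j-1}|\vartheta|^{*j}*m$. Then $\|\varphi\|\leqslant C\|m\|_{L^1}$ and
\[\operatorname{sgn}(v)(L+v\partial_y)\varphi\geqslant c\varphi'-|\vartheta|*\varphi'-C\|\varphi\|\geqslant m-C\|m\|_{L^1}.\]
Apply Dynkin's formula to the process without killing.

2. Fix $t$, and put $R=\partial_t\psi-\cL\psi-L''\psi$. Then $v\psi_y+\vartheta*\psi_y-V\psi=R$. A Neumann series shows that $\psi_y$ is bounded for fixed $\lambda$.

Let $R'=R-\vartheta*\psi_y$ and $E_\lambda(y)=\lambda e^{-\lambda|y|/M}$, so that $\|E_\lambda\|_{L^1}=2M$. Solve $v\psi_y-\lambda\psi=R'$ on $y<0$, starting from $y=0$ if $v>0$ and from $y=-\infty$ if $v<0$. This gives $V|\psi|\leqslant c^{-1}E_\lambda*|R'|+\one_{v>0}\|\psi\|E_\lambda$. Hence
\[|\psi_y|\leqslant(c^{-1}\delta+c^{-2}E_\lambda)*\big(|R|+|\vartheta|*|\psi_y|\big)+c^{-1}\one_{v>0}\|\psi\|E_\lambda,\]
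where $\delta$ is the unit mass at $0$. Iteration gives $|\psi_y|\leqslant\Pi*(|R|+\one_{v>0}\|\psi\|E_\lambda)$, where $\Pi$ is a time-independent positive measure of bounded mass.

3. Choose $a>0$ with $\int\min\{|z|,a\}\,\nu(dz)\leqslant c/2$, and put $\varphi=e^t(\min\{y^+,a\}+c/\lambda)$. Checking the regions $y<0$, $0<y<a$ and $y>a$ shows that $\cL\varphi\geqslant\min\{c/2,a\}$. Since $\cL(\chi u)$ is bounded, $u\leqslant C(y^++1/\lambda)$. For $0<h\leqslant1/\lambda$, therefore,
\[\cL(h^{-1}\delta_hu)=h^{-1}\lambda\one_{-h\leqslant y<0}\,u(y+h)+O(1)=O(1+h^{-1}\one_{-h\leqslant y<0}).\]
Part 1 and Lemma~\ref{loc} now bound $h^{-1}\delta_hu$.

4. Since $Y$ has bounded variation and no drift, $Y_s/s\to0$ almost surely as $s\searrow0$ \cite[Theorem 43.20]{Sa}. So the path started at $B(t)$ stays above the boundary for a time $r$ with probability $1-o(1)$ as $r\to0$, uniformly in $t$ and $\lambda$. For a small fixed $r$, the bound $N_{t,t-r}\leqslant C/r$ then gives $u(B(t),t)\geqslant c$. Hence $N_{t,s}\leqslant C$.

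Next let $s=t_1-2r$ and $|t-t_1|\leqslant r$. Then $\phi(B(t),t)=P_{t-s}\phi(s)(B(t))+o(1)$ as $r\to0$. The first term on the right is Lipschitz in $t$, with a constant that depends on $r$ but not on $\lambda$. So $\phi(B(t),t)$ is equicontinuous, and by \eqref{eqs} so is $v$.
\end{proof}

If $v<0$, then part 3, \eqref{sec} and Lemma~\ref{nd} give \eqref{Ric}. Hence $\dot v$ is bounded. The case $v>0$ is completed in the next subsection.

\subsection{The Higher Derivatives}
We prove the following by induction on $k$.
\begin{itemize}
\item[$(\mathrm H_k)$] The functions $v^{(j)}$ and $\phi_j$, $j\leqslant k$, are bounded. If $\alpha\geqslant1$, these $\phi_j$ are also bounded in some $C^\ve$.
\end{itemize}
We already know $(\mathrm H_0)$. Assume $(\mathrm H_{k-1})$, and put $E(t)=|v^{(k)}(t)|+\|\phi_k(t)\|$.

\medskip\noindent{\bf The estimate for $\phi_k$.} We have
\begin{equation}\label{phik}
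\cL\phi_k=\sum_{j=1}^k\binom kjv^{(j)}\partial_y\phi_{k-j}+O(1),\qquad\phi_k=\partial_t\phi_{k-1}.
\end{equation}
If $\alpha\geqslant1$, Lemma~\ref{Hol}(3) bounds $\chi\phi_k$, up to time $t$, in a H\"older norm by $C\sup_{[t-2\rho,t]}|v^{(k)}|+C\rho^{-2}$. In particular, the H\"older part of $(\mathrm H_k)$ will follow once $v^{(k)}$ is bounded.

If $\alpha<1$, apply Lemma~\ref{FV}(2) successively to $\phi_0,\dots,\phi_{k-1}$. It shows that $|\partial_y\phi_j|$ has a majorant for $j\leqslant k-2$, and that
\begin{equation}\label{grad}
|\partial_y\phi_{k-1}(\cdot,s)|\leqslant C\|\phi_k(s)\|+m.
\end{equation}
Insert these bounds in \eqref{phik}, and use Lemmas~\ref{loc} and~\ref{FV}(1). For every $\alpha$ we obtain
\begin{equation}\label{a}
\|\phi_k(t)\|\leqslant C\Big(\int_{t-2\rho}^t|\dot v|\Big)\sup_{[t-2\rho,t]}E+C\sup_{[t-2\rho,t]}|v^{(k)}|+C\rho^{-\beta}.
\end{equation}

\medskip\noindent{\bf The estimate for $v^{(k)}$.} We claim that, for any $\eta>0$, on short intervals and for small $\rho$,
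\begin{equation}\label{b}
\int_{t-2\rho}^t|\dot v|\leqslant\eta,\qquad|v^{(k)}(t)|\leqslant C\eta\sup_{[t-4\rho,t]}E+C\rho^{-\beta},
\end{equation}
with $C$ independent of $\eta$.

Let $k=1$. If $\alpha\geqslant1$ or $v<0$, the claim holds because $\dot v$ is bounded. If $\alpha<1$ and $v>0$, then Lemma~\ref{FV}(4) and \eqref{BV} give $\int|\dot v|\leqslant\eta$ on short intervals. By \eqref{grad}, the first term on the right of \eqref{sec} is then at most
\[C\eta\int_{t-2\rho}^t|\dot v(s)|\,\la n_{t,s},\|\phi_1(s)\|+m\ra\,ds\leqslant C\eta^2\sup\|\phi_1\|+C\eta\sup|\dot v|.\]
Here the suprema are over $[t-2\rho,t]$, and we used parts 1 and 4 of Lemma~\ref{FV}. This proves \eqref{b} for $k=1$.

Let $k\geqslant2$, so that $\dot v$ and $\phi_1$ are bounded. Put
\begin{equation}\label{good}
\Psi=w_{k+1}-v^{(k)}u=\partial_t(Z_{k-1}+vu_{k-1})+O(1).
\end{equation}
Since $w=0$ on $y=0$, we have $\Gamma_t\Psi=-v^{(k)}(t)$. In $\cL\Psi$, the terms $v^{(k+1)}u$ and $v^{(k)}g_x$ cancel, and
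\[\cL\Psi=\sum_{j=1}^k\binom{k+1}jv^{(j)}u_{k+1-j}+O(1).\]
Only the terms $j=1$ and $j=k$ are not yet known to be bounded. Lemmas~\ref{loc} and~\ref{nd} give
\[|v^{(k)}(t)|\leqslant C\int_{t-2\rho}^t\big\la n_{t,s},\,|v^{(k)}(s)|\,|u_1(s)|+|u_k(s)|\big\ra\,ds+C\rho^{-\beta}.\]
If $\alpha\geqslant1$ or $v>0$, then $\int_{t-2\rho}^tN_{t,s}\,ds\leqslant C\rho^\kappa$ for some $\kappa>0$, by Lemma~\ref{IV} or Lemma~\ref{FV}(4). So \eqref{b} holds.

If $\alpha<1$ and $v<0$, majorants are bounded functions. So $\cL u_1$ is bounded, and $|\cL\phi_k(s)|\leqslant C(1+E(s))$. Apply Duhamel's formula to $u_1$ and Lemma~\ref{loc} to $\phi_k$, both at time $s$, and integrate against $n_{t,s}$. By Lemma~\ref{nd},
\[\la n_{t,s},|u_1(s)|\ra\leqslant C,\qquad\la n_{t,s},|u_k(s)|\ra\leqslant C\sup_{[t-4\rho,t]}E+C\rho^{-\beta}.\]
Integrating over $s\in[t-2\rho,t]$ gains a factor $\rho$, so \eqref{b} holds in this case too.

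\medskip\noindent{\bf Absorption.} Combine \eqref{a} and \eqref{b} with $\eta$ small. On a short interval $[t_1,t_2]$ we get
\[E(t)\leqslant2^{-\beta-1}\sup_{[t-6\rho,t]}E+C\rho^{-\beta}\qquad\text{for }\rho=(t-t_1)/12.\]
By Lemma~\ref{qual}, $Q=\sup(t-t_1)^\beta E(t)$ is finite for each $\lambda$. The last inequality gives $Q\leqslant Q/2+C$. This proves $(\mathrm H_k)$. Letting $\lambda\to\infty$ completes the proof of Theorem~\ref{T4}.\qed

\section{The Inverse Problem and the American Put}

\subsection{Proof of Theorem \ref{T1}}
Take a compact subinterval of $I$, and shift time so that it becomes $[0,T]$. Let $Y$ have the law of $X_0-X$, so that its drift is $-d$ when $\alpha<1$. Put
\[\tilde W(x,t)=\PP(X_t\leqslant x,\ \tau>t),\qquad W_0=\tilde W(\cdot,0),\qquad g=\dot p.\]
The function $W_0$ is continuous because $X$ has a density at positive times. Conditions (D1)--(D3) hold, the last because $p>0$ on $I$.

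With $\pi_s(x)=\PP(X_\tau\leqslant x\,|\,\tau=s)$, the strong Markov property gives
\[\tilde W(t)=P_tW_0+\int_0^t\dot p(s)\,P_{t-s}\pi_s\,ds.\]
So $\tilde W$ is continuous, and $(\partial_t-L)\tilde W=g+\mu$ with $\mu=-\dot p\,(1-\pi)\geqslant0$. Since $X_\tau\leqslant b(\tau)$, we have $\mu=0$ for $x\geqslant b(t)$. Also, $\tilde W=0$ for $x\leqslant b(t)$. Lemma~\ref{comp} gives $\tilde W=W$.

It remains to show that $\tilde W(x,t)>0$ for $x>b(t)$. Choose $x_1\in(b(t),x)$ with $\PP(\tau>t,X_t>x_1)>0$. For $s<t$ close to $t$, upper semi-continuity gives $b<x_1$ on $[s,t]$. Since $X$ is almost surely continuous at $t$, we also have $\PP(\tau>s,X_s>x_1)>0$. By \eqref{tube}, such a path stays above $x_1$ and ends below $x$ with positive probability. Thus $b$ is the free boundary of \eqref{OS}, and Theorem~\ref{T4} applies.\qed

\subsection{Proof of Theorem \ref{T2}}
Let $X_t=2+A_t-J_t$. Here $A$ is an $\alpha$-stable subordinator, and $J$ is an independent compound Poisson process of rate one with standard exponential jumps. Then $X$ has order $\alpha$ and drift $0$.

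Suppose that a barrier $b$ is smooth on some interval. Put $\varphi_j(y)=y^je^{-y}$ and $m_j(t)=\E[\varphi_j(X_t-b(t));\ \tau>t]$. Let $\mathfrak c(dt)$ be the law of $\tau$ restricted to the event that $J$ does not jump at $\tau$. On that event $X_\tau=b(\tau)$.

The generator of $A$ maps $\varphi_j$ into the span of $\varphi_0,\dots,\varphi_j$, and $\int_0^y\varphi_j(y-z)e^{-z}dz=\varphi_{j+1}(y)/(j+1)$. So It\^o's formula gives
\begin{equation}\label{mom}
-dp=m_0\,dt+\mathfrak c(dt),\qquad dm_j=\sum_{i\leqslant j+1}a_{ji}(t)\,m_i\,dt-\varphi_j(0)\,\mathfrak c(dt),
\end{equation}
where the coefficients $a_{ji}$ are affine functions of $\dot b$.

First take the barrier $(1-t)^2$ on $(0,1]$. It decreases, so $\mathfrak c=0$. By \eqref{mom} and induction on the number of derivatives, all the $m_j$ are smooth on $(0,1]$, up to the right endpoint. Hence so is $p$, and $\dot p=-m_0<0$. Extend $p$ to a survival function in $C^\infty((0,\infty))$ with $\dot p<0$, and let $b$ be its barrier. The uniqueness theorem of \cite{KS}, applied to $\min\{\tau,1\}$, shows that $b(t)=(1-t)^2$ on $(0,1)$.

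Suppose that $b$ is $C^\infty$ near $t=1$. Then $\mathfrak c$ has density $-\dot p-m_0$, and the same induction shows that this density is smooth near $1$. It vanishes for $t<1$. Therefore
\begin{equation}\label{flat}
\mathfrak c([1,1+h])=O(h^k)\qquad\text{for every }k.
\end{equation}
On the other hand, $\ddot b(1)=2$, so $\dot b\geqslant h/2$ on $[1+h/2,1+h]$ for small $h$. Let $r=h^{2+\alpha/(1-\alpha)}$, so that $r=o(h)$ and $r^{1/\alpha}=o(hr)$.

Consider the jumps of $J$ during $[1+h/2,1+3h/4]$ that bring a surviving path to a height in $(0,hr/4)$ above $b$. Their expected number is at least $ch^2r$. In the next $r$ units of time, $b$ rises by at least $hr/2$. Meanwhile, with probability at least $1/2$, $J$ does not jump and $A$ increases by less than $hr/4$. The path is then killed without a jump of $J$, and this can happen only once. Hence $\mathfrak c([1,1+h])\geqslant ch^2r$, which contradicts \eqref{flat}.\qed

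\subsection{Proof of Theorem \ref{T3}}
Let $K$ be the strike and $\mathcal P(x,t)$ the price of the put. It never helps to exercise early with a non-positive payoff, so
\[\mathcal P(x,t)=\sup_{\zeta\leqslant t}\E\big[e^{-\mathsf r\zeta}(K-e^{x+X_\zeta})+e^{-\mathsf rt}(e^{x+X_t}-K)^+\one_{\zeta=t}\big].\]
Let $Y$ be $X$ under the measure with density $e^{X_t-(\mathsf r-\mathsf q)t}$. Its L\'evy measure is $e^z\nu(dz)$. It has the same order as $X$ and, if $\alpha<1$, the same drift. By Dynkin's formula and this change of measure, $W=e^{\mathsf qt-x}(\mathcal P-K+e^x)$ is given by \eqref{OS} with
\[W_0=(1-Ke^{-x})^+,\qquad g=e^{\mathsf qt}(\mathsf q-\mathsf rKe^{-x}).\]
The set $\{W=0\}$ is the exercise region.

The only obstruction to (D1)--(D3) is that $g$ is unbounded at $-\infty$. Modify $g$ on $x<-n$ to get $g_n\geqslant g$, with $\partial_xg_n>0$, satisfying (D2) with a constant $c_0$ independent of $n$. Let $W_n\geqslant W$ be the corresponding value. By \eqref{low} with $\eta=0$, we have $W_n=0$ for $x\leqslant-2R$, with $R$ independent of $n$.

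Fix $n>2R$. The stopping rule of Lemma~\ref{comp}(2), applied to the penalized approximation $w_n$ of $W_n$, collects running reward only where $g_n=g$. So $w_n\leqslant W$. Letting $\lambda\to\infty$ gives $W_n=W$, and Theorem~\ref{T4} applies. Finally, $b$ is non-increasing. Hence $-d\notin[\dot b(t+),\dot b(t-)]$ when $d<0$.\qed

\section{Conclusion}
For L\'evy processes, the smoothness theorem of \cite{CCS} survives exactly down to order one. Below that order it survives away from the times at which the barrier moves with the drift, and in every such order it can fail at those times. The regularity results apply equally to the American put.

Two questions remain open. We have not found the optimal regularity at the exceptional times, and Theorem~\ref{T2} gives one process of each order rather than treating all of them. Also, processes of order zero, such as the variance gamma process, are not covered, because the smoothing estimates of Section 3 fail for them.

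\begin{thebibliography}{99}\small
\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989).
\bibitem{AD} F. Aurzada and S. Dereich, Small deviations of general L\'evy processes, \emph{Ann. Probab.} 37 (2009).
\bibitem{BFR} B. Barrios, A. Figalli and X. Ros-Oton, Free boundary regularity in the parabolic fractional obstacle problem, \emph{Comm. Pure Appl. Math.} 71 (2018).
\bibitem{BX} E. Bayraktar and H. Xing, Analysis of the optimal exercise boundary of American options for jump diffusions, \emph{SIAM J. Math. Anal.} 41 (2009).
\bibitem{Be} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, American Mathematical Society, 1995.
\bibitem{CF} L. Caffarelli and A. Figalli, Regularity of solutions to the parabolic fractional obstacle problem, \emph{J. Reine Angew. Math.} 680 (2013).
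\bibitem{CCS} X. Chen, J. Chadam and D. Saunders, Higher-order regularity of the free boundary in the inverse first-passage problem, arXiv:2112.10918.
\bibitem{CCCS2} X. Chen, L. Cheng, J. Chadam and D. Saunders, Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions, \emph{Ann. Appl. Probab.} 21 (2011).
\bibitem{CCCS1} L. Cheng, X. Chen, J. Chadam and D. Saunders, Analysis of an inverse first passage problem from risk management, \emph{SIAM J. Math. Anal.} 38 (2006).
\bibitem{DeS} T. De Angelis and G. Stabile, On Lipschitz continuous optimal stopping boundaries, \emph{SIAM J. Control Optim.} 57 (2019).
\bibitem{DSS} D. De Silva and O. Savin, A note on higher regularity boundary Harnack inequality, \emph{Discrete Contin. Dyn. Syst.} 35 (2015).
\bibitem{EJ} E. Ekstr\"om and S. Janson, The inverse first-passage problem and optimal stopping, \emph{Ann. Appl. Probab.} 26 (2016).
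\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, Regularity theory for nonlocal obstacle problems with critical and subcritical scaling, arXiv:2306.16008.
\bibitem{Ha} T. E. Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960).
\bibitem{KS} A. Klump and M. Savov, Conditions for existence and uniqueness of the inverse first-passage time problem applicable for L\'evy processes and diffusions, arXiv:2305.10967.
\bibitem{Ku} T. Kukuljan, $C^{2,\alpha}$ regularity of free boundaries in parabolic non-local obstacle problems, arXiv:2203.04055.
\bibitem{LM} D. Lamberton and M. Mikou, The critical price for the American put in an exponential L\'evy model, \emph{Finance Stoch.} 12 (2008).
\bibitem{RT} X. Ros-Oton and C. Torres-Latorre, Optimal regularity for supercritical parabolic obstacle problems, arXiv:2108.12339.
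\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{Si} T. Simon, Sur les petites d\'eviations d'un processus de L\'evy, \emph{Potential Anal.} 14 (2001).
\end{thebibliography}

\end{document}
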